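\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\Sm}{\mathscr S}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Ex}{\mathcal E}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[Skorohod integrals in arbitrary Banach spaces]{It\^o's formula and path continuity for Skorohod integrals in arbitrary Banach spaces}
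\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove It\^o's formula for non-adapted Skorohod integral processes with values in an arbitrary Banach space. Neither Malliavin differentiability of the coefficients nor continuity of the paths is required: it suffices that the processes which occur in the formula have finite moments. The formula of Pronk and Veraar needs the \umd{} property, type $2$, two Malliavin derivatives and continuous paths. We also obtain a sharp Dini condition on the integrand for continuity of the paths. Two Malliavin derivatives are enough in every Banach space, whereas a bounded real integrand with a bounded Malliavin derivative can have an almost surely unbounded integral process.
\end{abstract}

\maketitle

\section{Introduction}

The Skorohod integral extends the It\^o integral to integrands which are not adapted. Its calculus for real-valued processes is developed in \cite{NP} and \cite[Chapter 3]{Nua}. There It\^o's formula is proved for integrands with two Malliavin derivatives. Al\`os and Nualart \cite{AN} showed that only those derivatives are needed which involve the future of the noise, and Grorud and Pardoux \cite{GP} treated processes in Hilbert spaces. In Banach spaces with the \umd{} property, stochastic integration and It\^o's formula for adapted processes were obtained in \cite{NVW,BNVW}, and the Skorohod integral was studied in \cite{MN,Maas}.

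Our starting point is the theorem of Pronk and Veraar \cite[Theorem 5.7]{PV}. For a process
\begin{equation}\label{eq:zeta}
\zeta_t=\zeta_0+\int_0^t v(s)\,ds+\delta(\one_{[0,t]}u)
\end{equation}
in a Banach space $E$ they prove an It\^o formula for $F(\zeta_t)$. Its correction term contains the process
\begin{equation}\label{eq:Dminus}
D^-\zeta(s)=D_s\zeta_0+\int_0^s D_sv(r)\,dr+\delta(\one_{[0,s]}D_su).
\end{equation}
They assume that $E$ has \umd{} and type $2$, that $\zeta_0$ and $v$ have one Malliavin derivative and $u$ has two, that $\zeta$ has continuous paths, and that $F'$ and $F''$ are bounded.

In Theorem \ref{thm:ito} we remove the assumptions on $E$, on the differentiability of the coefficients and on the paths, and we allow polynomial growth of $F''$. The right-hand side of \eqref{eq:Dminus} always exists as a distribution on Wiener space. Apart from moment conditions, we only assume that this distribution is a process, without which the formula cannot be written down. This appears to be new even for $E=\R$. The proof uses no Taylor expansion of $F$. On a short interval we join the initial and final values of $\zeta$ by a backward It\^o process, a process of bounded variation and a forward It\^o process, and apply the adapted formula to each. This idea is related to the two-sided calculus of Pardoux and Protter \cite{PP} (see also \cite{PPeng}), and to the representation of Skorohod integrals by conditioning outside an interval, due to Tudor \cite{Tud} (see also \cite{PTT}). The adapted formula is needed in general Banach spaces. For earlier work in that direction see Mamporia \cite{Mam}; we prove the version that we use.

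We also determine how much Malliavin smoothness of $u$ is needed for $\delta(\one_{[0,\cdot]}u)$ to have continuous paths. The criteria in \cite[Section 3.2]{Nua} and \cite[Theorem 4.13]{PV} require integrability in time of an order $p>2$. Further results can be found in \cite{HN,Imk}, and examples with irregular paths in \cite{BI}. Let $P$ denote the Ornstein--Uhlenbeck semigroup. Theorem \ref{thm:max} shows that in every Banach space the condition
\[
\int_0^1\tau^{-3/2}\|u-P(\tau)u\|\,d\tau<\infty
\]
implies continuity and a maximal inequality. It holds for twice differentiable integrands, so the continuity assumed in \cite[Theorem 5.7]{PV} is automatic. Theorem \ref{thm:counter} shows that the condition is sharp. In particular, integrands in the usual space $\mathbb L^{1,2}=\D^{1,2}(L^2(0,1))$ need not have continuous integral processes. We know of no earlier example of this. An analogous endpoint failure for stochastic convolutions was recently found, by different methods, in \cite{VW}.

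Section \ref{sec:prelim} fixes notation. Path properties are the subject of Section \ref{sec:paths}, and It\^o's formula is proved in Section \ref{sec:ito}.

\section{Preliminaries}\label{sec:prelim}

All spaces are real. We write $A\lesssim_p B$ if $A\le cB$ with $c$ depending only on $p$. Throughout, $U$ is a separable Hilbert space, $H=L^2(0,T;U)$, and $W$ is an isonormal process on $H$ which generates the $\sigma$-algebra of $(\Om,\F,\P)$. We also regard $W$ as a $U$-cylindrical Brownian motion. Unless stated otherwise, $E$ is an arbitrary Banach space.

\subsection{$\g$-radonifying operators}
For the spaces $\g(H,E)$, the ideal property and the isomorphism $L^p(\Om;\g(H,E))\eqsim\g(H,L^p(\Om;E))$ we refer to \cite[Chapter 9]{HNVW}. We will use the embeddings
\begin{equation}\label{eq:embed}
\begin{aligned}
L^2(0,T;\g(U,E))&\hookrightarrow\g(H,E)&&\text{if $E$ has type $2$},\\
\g(H,E)&\hookrightarrow L^2(0,T;\g(U,E))&&\text{if $E$ has cotype $2$}.
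\end{aligned}
\end{equation}
Let $(e_k)$ be an orthonormal basis of $U$ and $(\g_k)$ a standard Gaussian sequence. For a bounded bilinear map $B$ on $E\times E$ and $R,S\in\g(U,E)$ put
\[
\Tr B(R,S)=\sum_kB(Re_k,Se_k)=\E B\Big(\sum_k\g_kRe_k,\sum_k\g_kSe_k\Big).
\]
The norm of this trace is at most $\|B\|\,\|R\|_{\g(U,E)}\|S\|_{\g(U,E)}$.

\subsection{The Malliavin derivative and second quantization}
Let $\Sm$ be the set of random variables $f(W(h_1),\dots,W(h_n))$ with $f\in C_b^\infty(\R^n)$. The Malliavin derivative is denoted by $D$. As in \cite{PV}, $\D^{k,p}(E)$ is the closure of $\Sm\otimes E$ in the norm formed from the $L^p$-norms of the derivatives of order at most $k$, measured in iterated $\g$-norms.

The exponentials $\Ex(h)=\exp(W(h)-\frac12\|h\|^2)$, $h\in H$, span a dense subspace of $L^p(\Om)$ for $p<\infty$. For $X\in L^2(\Om;E)$ we put
\[
\widehat X(h)=\E(X\Ex(h)).
\]
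This transform determines $X$. For a self-adjoint contraction $A$ on $H$ there is a Markov operator $\Gamma(A)$ with $\Gamma(A)\Ex(h)=\Ex(Ah)$, see \cite[Chapter 4]{Jan}. It extends to a contraction on $L^p(\Om;E)$ for $1\le p<\infty$, and $\widehat{\Gamma(A)X}(h)=\widehat X(Ah)$. If $A_n\to A$ strongly, then $\Gamma(A_n)\to\Gamma(A)$ strongly, as one sees on exponentials.

The Ornstein--Uhlenbeck semigroup is $P(\tau)=\Gamma(e^{-\tau})$. For an interval $J$, let $\F_{J^c}$ be generated by the $W(h)$ with $h=0$ on $J$, and put
\[
Q_J=\Gamma(\one_{J^c})=\E(\,\cdot\,|\F_{J^c}).
\]
Thus $Q_J$ tends strongly to the identity as $|J|\to0$.

\subsection{The Skorohod integral}
Let $u\in L^1(\Om;\g(H,E))$ or $u\in L^2(0,T;L^1(\Om;\g(U,E)))$. We call $u$ \emph{Skorohod integrable}, with integral $\delta(u)\in L^1(\Om;E)$, if
\begin{equation}\label{eq:delta}
\E(G\,\delta(u))=\E(u\,DG),\qquad G\in\Sm.
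\end{equation}
In the first case this is the definition of \cite{PV}. In the second case the right-hand side means $\int_0^T\E(u(s)D_sG)\,ds$. It is finite because $\|D_sG\|_U$ is bounded by a deterministic function in $L^2(0,T)$. In both cases $\delta$ is closed. If $E$ has \umd, then $\delta:\D^{1,2}(\g(H,E))\to L^2(\Om;E)$ is bounded \cite[Proposition 6.10]{Maas}.

Let $I=(a,b]$. If $\Phi\in L^1(\Om;L^2(I;U))$ is adapted to $(\F_{(s,b]^c})_{s\in I}$, then $\delta(\one_I\Phi)$ is its It\^o integral. For step processes this is \cite[Lemma 1.3.2]{Nua}, and the general case follows from the Burkholder--Davis--Gundy inequality. The same holds for backward It\^o integrals and $(\F_{(a,s]^c})_{s\in I}$.

For a Hilbert space $K$ and $k\in\mathbb Z$, the space $\D^{k,2}(K)$ is defined by the squared norm $\sum_n(1+n)^k\|J_nX\|^2_{L^2(\Om;K)}$, where $J_n$ is the $n$-th chaos projection. The operators
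\[
D:\D^{k,2}(K)\to\D^{k-1,2}(H\otimes K),\qquad \delta:\D^{k,2}(H\otimes K)\to\D^{k-1,2}(K)
\]
are bounded, and $\D^{k,2}(H\otimes K)=L^2(0,T;\D^{k,2}(U\otimes K))$. Hence, for $E=\R$, the formulas \eqref{eq:zeta} and \eqref{eq:Dminus} define bounded linear maps
\begin{equation}\label{eq:distr}
\begin{aligned}
L^2(\Om)\times L^1(0,T;L^2(\Om))\times L^2(\Om;H)&\to\D^{-1,2}(\R)\times L^2(0,T;\D^{-2,2}(U)),\\
(\zeta_0,v,u)&\mapsto(\zeta_t,D^-\zeta).
\end{aligned}
\end{equation}
The transform $\widehat X$ extends to these spaces, since $h\mapsto\Ex(h)\in\D^{2,2}(\R)$ is continuous and bounded on bounded sets. One has $\widehat{\delta(u)}(h)=\lb\widehat u(h),h\rb_H$.

\section{Paths of Skorohod integral processes}\label{sec:paths}

\subsection{A maximal inequality}
We treat two situations at the same time.
\begin{enumerate}
\item[(A)] $E$ is any Banach space, $1\le p<\infty$, $\Y=L^p(\Om;\g(H,E))$ and $T_\tau=P(\tau)$.
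\item[(B)] $E$ has \umd{} and type $2$, $2\le p<\infty$, $\Y=L^2(0,T;L^p(\Om;\g(U,E)))$ and
\[
(T_\tau u)(s)=\Gamma(\one_{[0,s]}+e^{-\tau}\one_{(s,T]})\,u(s).
\]
\end{enumerate}
In both cases $(T_\tau)_{\tau\ge0}$ is a strongly continuous contraction semigroup on $\Y$. In (B) only the dependence on the future is smoothed. The constants $C$ in this subsection depend only on $p$ in case (A), and on $p$ and $E$ in case (B).

The next lemma rests on the Gaussian rotation argument of Maurey and Pisier (see \cite{Pis}).

\begin{lemma}\label{lem:smooth}
Assume {\rm(A)} or {\rm(B)}. Let $u\in\Y$ and $0<\tau\le1$. Then $\one_{[0,t]}T_\tau u$ is Skorohod integrable for all $t$, its integral process has a continuous version, and
\[
\|\delta(\one_{[0,\cdot]}T_\tau u)\|_{L^p(\Om;C([0,T];E))}\le C\tau^{-1/2}\|u\|_\Y .
\]
\end{lemma}

\begin{proof}
Since $\delta$ is closed, it suffices to consider finite sums of processes $\Ex(g)f\otimes x$ with $f,g\in H$ and $x\in E$. Let $W'$ be an independent copy of $W$, with expectation $\E'$. Define $\theta\in(0,\pi/2)$ by $\cos\theta=e^{-\tau}$ and put
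\[
Z=\cos\theta\,W+\sin\theta\,W',\qquad V=\sin\theta\,W-\cos\theta\,W'.
\]
These are independent isonormal processes, and $W=\cos\theta\,Z+\sin\theta\,V$.

In case (A) let $\widetilde u(s)$ be $u(s)$ with $W$ replaced by $Z$. In case (B) make this replacement only on $(s,T]$. Then $\widetilde u$ is adapted to the filtration of $V$ enlarged by $\sigma(Z)$, and $\|\widetilde u\|_\Y=\|u\|_\Y$. We claim that
\begin{equation}\label{eq:rep}
\delta(\one_{[0,t]}T_\tau u)=\frac1{\sin\theta}\,\E'\int_0^t\widetilde u(s)\,dV(s).
\end{equation}
Let $u=\Ex(g)f\otimes x$. Then $(T_\tau u)(s)=\Ex(A_sg)f(s)\otimes x$, where $A_s=e^{-\tau}$ in case (A) and $A_s=\one_{[0,s]}+e^{-\tau}\one_{(s,T]}$ in case (B). The Cameron--Martin shift of $W$ by $h$ multiplies $\widetilde u(s)$ by $e^{\lb A_sg,h\rb}$ and adds $\sin\theta\,h(s)\,ds$ to $dV(s)$. Therefore both sides of \eqref{eq:rep} have the transform
\[
h\mapsto\int_0^te^{\lb A_sg,h\rb}\lb f(s),h(s)\rb_U\,ds\;x,
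\]
and the claim follows.

As $\sin^2\theta\ge\tau/2$, by Jensen's inequality it remains to bound the $L^p$-norm of $\sup_t\|\int_0^t\widetilde u\,dV\|$ by $C\|u\|_\Y$. In case (A), conditionally on $Z$ this process has independent centered Gaussian increments, so the bound follows from L\'evy's inequality and the Kahane--Khintchine inequality. In case (B) it follows from the Burkholder--Davis--Gundy inequality in \umd{} spaces \cite{NVW}, from \eqref{eq:embed} and from Minkowski's inequality.
\end{proof}

\begin{theorem}[Maximal inequality]\label{thm:max}
Assume {\rm(A)} or {\rm(B)}. Let $u\in\Y$ satisfy
\[
[u]:=\|u\|_\Y+\int_0^1\tau^{-3/2}\|u-T_\tau u\|_\Y\,d\tau<\infty .
\]
Then $\one_{[0,t]}u$ is Skorohod integrable for all $t$, its integral process has a continuous version, and
\[
\Big(\E\sup_{t\le T}\|\delta(\one_{[0,t]}u)\|^p\Big)^{1/p}\le C[u].
\]
\end{theorem}

\begin{proof}
For $\sigma\in[\frac12,1]$ let $\tau_k=2^{-k}\sigma$. Integrating with respect to $d\sigma/\sigma$ shows that, for some $\sigma$,
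\[
\sum_{k\ge0}\tau_k^{-1/2}\|u-T_{\tau_k}u\|_\Y\le[u]/\log2 .
\]
By telescoping and strong continuity,
\[
u=T_\sigma T_\sigma u+\sum_{k\ge0}T_{\tau_k}(u-T_{\tau_k}u)\quad\text{in }\Y.
\]
By Lemma \ref{lem:smooth} the integral processes of the terms are absolutely summable in $L^p(\Om;C([0,T];E))$, and the sum of their norms is at most $C[u]$. The closedness of $\delta$ identifies the sum.
\end{proof}

\begin{corollary}\label{cor:D2}
Let $E$ be any Banach space and $1\le p<\infty$. For $u\in\D^{2,p}(\g(H,E))$ the process $\delta(\one_{[0,\cdot]}u)$ exists and has a continuous version, and
\[
\Big(\E\sup_{t\le T}\|\delta(\one_{[0,t]}u)\|^p\Big)^{1/p}\lesssim_p\|u\|_{\D^{2,p}(\g(H,E))}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:max} and density it suffices to show, for every Banach space $X$, that
\begin{equation}\label{eq:taulog}
\|f-P(\tau)f\|_{L^p(\Om;X)}\lesssim_p\tau\log(e/\tau)\|f\|_{\D^{2,p}(X)},\qquad f\in\Sm\otimes X,\ 0<\tau\le1 .
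\end{equation}
Let $g=Df$ and $W_\alpha=\cos\alpha\,W+\sin\alpha\,W'$. Mehler's formula gives $P(\tau)g=\E'g(W_\theta)$, where $\theta=\arccos e^{-\tau}\le\sqrt{2\tau}$. The process $\partial_\alpha W_\alpha$ is isonormal and independent of $W_\alpha$. Integrating $\partial_\alpha g(W_\alpha)$ over $[0,\theta]$ therefore yields the Maurey--Pisier estimate
\[
\|g-P(\tau)g\|_p\lesssim_p\sqrt\tau\,\|Dg\|_p .
\]
Choose $m\geq 0$ with $2^m\tau\in(\frac12,1]$ and write
\[
P(\tau)g=P(2^m\tau)g+\sum_{0\le k<m}P(2^k\tau)\big(g-P(2^k\tau)g\big).
\]
Lemma \ref{lem:smooth} with $t=T$ gives $\|\delta(P(\tau)g)\|_p\lesssim_p(m+1)\|f\|_{\D^{2,p}(X)}$. Since the generator of $P$ is $-\delta D$,
\[
f-P(\tau)f=\int_0^\tau e^{-\sigma}\delta(P(\sigma)g)\,d\sigma ,
\]
and \eqref{eq:taulog} follows.
\end{proof}

\begin{remark}
Let $E=U=\R$ and $p=2$. Case (A) covers $\D^{k,2}(H)$ for every real $k>1$. In case (B), $T_\tau$ multiplies the chaos kernels of $u(s)$ by $e^{-\tau m}$, where $m$ is the number of variables exceeding $s$. Hence
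\[
\|u-T_\tau u\|_\Y^2\le\tau^2\,\E\int_0^T\Big(\int_s^T|D_ru(s)|^2\,dr+\int_s^T\!\!\int_s^T|D_{r'}D_ru(s)|^2\,dr'\,dr\Big)ds .
\]
So Theorem \ref{thm:max} applies to all of the class $\mathbb L^F$ of \cite{AN}, which contains $\mathbb L^{2,2}$ and the adapted processes.
\end{remark}

\subsection{Sharpness}
In this subsection $E=U=\R$ and $T=1$. The construction imitates the divergent rearrangements of the Haar system due to Ul'yanov and Olevskii (see \cite{KS}). Rapidly increasing frequencies are used in a similar way as in Bourgain's transference argument \cite{Bou}.

\begin{theorem}\label{thm:counter}
Let $\rho:(0,1]\to(0,\infty)$ be nondecreasing, with $\tau^{-1/4}\rho(\tau)$ nonincreasing and $\int_0^1\rho(\tau)\,d\tau/\tau=\infty$. There is a process $u\in\bigcap_{p<\infty}\D^{1,p}(H)$ with the following properties.
\begin{enumerate}
\item $u\in L^\infty((0,1)\times\Om)$ and $Du\in L^\infty(\Om;H\otimes H)$.
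\item $\|u-P(\tau)u\|_{L^p(\Om;H)}\le C_p\sqrt\tau\,\rho(\tau)$ for all $\tau\in(0,1]$ and $p<\infty$.
\item $\sup_{t\in[0,1]\cap\mathbb Q}\delta(\one_{[0,t]}u)=\infty$ almost surely.
\end{enumerate}
\end{theorem}

One can take $\rho(\tau)=1/\log(e^4/\tau)$. If instead $\int_0^1\rho(\tau)\,d\tau/\tau<\infty$, then (2) implies continuity by Theorem \ref{thm:max}. So the Dini condition is exact. The example also shows that \cite[Theorem 4.13]{PV} fails for $p=2$.

\begin{proof}
\emph{Step 1: Construction.} Fix $0\le\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(x-j)=1$. At each $x$ at most two terms are nonzero. By the product rule there is a constant $C_1\ge1$, depending only on $\psi$, with the following property. If $\lambda\ge1$, $g_j=W(h_j)$ with $\|h_j\|=1$, and $\sigma\in\Sm$ satisfies $\|D\sigma\|\le\lambda$ and $\|D^2\sigma\|\le\lambda^2$, then
\begin{equation}\label{eq:C1}
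\sum_j\big\|D^m\big(\psi(\sigma-j)\sin(\lambda g_j)\big)\big\|\le C_1\lambda^m,\qquad m=0,1,2,
\end{equation}
pointwise on $\Om$, and the same holds with cosines.

Let $\eta\in(0,1)$ be a small number, chosen in Step 3. Put $R=3/\eta$, let $M\ge4R+1$ be an even integer, and put $\Lambda=M(1+RC_1)$ and $\lambda_k=\Lambda^k$. For $k\ge1$ and $0\le j<M^k$ let $I_{k,j}=[jM^{-k},(j+1)M^{-k})$. Let $h_{k,j}$ equal $M^{k/2}$ on the left half of $I_{k,j}$, $-M^{k/2}$ on its right half, and zero elsewhere. These functions are orthonormal, so the $g_{k,j}=W(h_{k,j})$ are independent. Let $\mathscr A_k$ be generated by the $g_{i,j}$ with $i\le k$.

Starting from $c_1=\frac12$, define recursively
\[
\sigma_k=M^kc_k,\qquad \xi_k=\sum_j\psi(\sigma_k-j)\sin(\lambda_kg_{k,j}),\qquad c_{k+1}=c_k+RM^{-k}\xi_k .
\]
Then $c_k$ is $\mathscr A_{k-1}$-measurable, $|\xi_k|\le1$ and $|c_k-\frac12|\le R/(M-1)\le\frac14$. Call $j$ \emph{active} at level $k$ if $|\sigma_k-j|<1$. Active indices satisfy $0\le j<M^k$ and
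\begin{equation}\label{eq:active}
I_{k,j}\subset(c_k-M^{-k},\,c_k+2M^{-k}).
\end{equation}
Since $\sigma_{k+1}=M(\sigma_k+R\xi_k)$, induction and \eqref{eq:C1} give $\|D^m\sigma_k\|\le\lambda_k^m$ for $m=1,2$. Put
\[
f_{k,j}=\lambda_k^{-1}\psi(\sigma_k-j)\cos(\lambda_kg_{k,j}),\qquad u_k=\sum_jf_{k,j}h_{k,j},\qquad u=\sum_{k\ge1}a_ku_k,
\]
where $a_k=\min\{\rho(\lambda_k^{-2}),1/k\}$. Clearly $\sum a_k^2<\infty$. The sequence $\rho(\lambda_k^{-2})$ is nonincreasing and not summable, so $\sum a_k=\infty$ by Cauchy's condensation test.

\smallskip
\emph{Step 2: Regularity.} We have $|u_k|\le M^{k/2}\lambda_k^{-1}$, and \eqref{eq:C1} gives $\|D^mu_k\|\le C_1\lambda_k^{m-1}$ for $m=0,1,2$. The $Du_k$ take values in mutually orthogonal subspaces of $H\otimes H$. Hence the series for $u$ converges in every $\D^{1,p}(H)$, and (1) holds.

Let $1<p<\infty$ and $x_k=\lambda_k\sqrt\tau$. Meyer's inequalities \cite[Section 1.5]{Nua} give $\|\delta Du_k\|_p\lesssim_p\lambda_k$, and so
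\[
\|u_k-P(\tau)u_k\|_p\lesssim_p\min\{\lambda_k^{-1},\tau\lambda_k\}=\sqrt\tau\min\{x_k^{-1},x_k\}.
\]
The assumptions on $\rho$ give $a_k\le\rho(\tau)\max\{1,x_k^{-1/2}\}$. As $\sum_k\min\{x_k^{-1},x_k^{1/2}\}$ is bounded uniformly in $\tau$, we obtain (2).

\smallskip
\emph{Step 3: Choice of $\eta$.} Let $g$ be standard Gaussian and $\lambda\ge1$. Then $\lambda g$ modulo $2\pi$ has a density bounded by an absolute constant. Consequently $\P(|\sin(\lambda g)-c|<\varepsilon)\lesssim\sqrt\varepsilon$, uniformly in $c\in\R$. One of the weights $\psi(\sigma_k-j)$ is at least $\frac12$, and therefore
\[
\P(|\xi_k|<\varepsilon\,|\,\mathscr A_{k-1})\le C_2\sqrt\varepsilon
\]
with an absolute constant $C_2$. Choose $\varepsilon_0<1$ with $C_2\sqrt{\varepsilon_0}\le\frac12$, and then $\eta\le\varepsilon_0$ with $C_1C_2\sqrt\eta\le\varepsilon_0/8$. These choices depend only on $\psi$. Given $\mathscr A_{k-1}$, the variable $\xi_k$ is symmetric, so it is at least $\varepsilon_0$ with probability at least $\frac14$. Hence
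\begin{equation}\label{eq:drift}
Y_k:=\xi_k\one_{\{\xi_k\ge\eta\}}-C_1\one_{\{|\xi_k|<\eta\}}
\quad\text{satisfies}\quad \E(Y_k|\mathscr A_{k-1})\ge\varepsilon_0/8 .
\end{equation}

\smallskip
\emph{Step 4: Unboundedness.} We have $\delta(\one_{[0,t]}u_k)=r_k(t)+y_k(t)$, where
\[
r_k(t)=\sum_jf_{k,j}W(\one_{[0,t]}h_{k,j}),\qquad y_k(t)=-\sum_j\lb Df_{k,j},\one_{[0,t]}h_{k,j}\rb .
\]
With $W^*=\sup_t|W(\one_{[0,t]})|$ one has $|r_k(t)|\le4M^{k/2}\lambda_k^{-1}W^*$, which is summable in $k$. Also $|y_k(t)|\le C_1$, and only active indices contribute to $y_k$. The variable $\sigma_k$ does not depend on the $g_{k,j}$. So if $t$ is not interior to an active interval of level $k$, then
\begin{equation}\label{eq:yk}
y_k(t)=\sum_{j:\,I_{k,j}\subset[0,t]}\psi(\sigma_k-j)\sin(\lambda_kg_{k,j}).
\end{equation}

Let $t_K$ be $c_{K+1}$ rounded down to a multiple of $M^{-K-1}$. It is $\mathscr A_K$-measurable and takes finitely many rational values. For $k\le K$ we have $|t_K-c_{k+1}|\le M^{-k}$. If $\xi_k\ge\eta$, then $t_K\ge c_k+2M^{-k}$, and $y_k(t_K)=\xi_k$ by \eqref{eq:active} and \eqref{eq:yk}. If $\xi_k\le-\eta$, then $t_K\le c_k-2M^{-k}$ and $y_k(t_K)=0$. In all cases
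\[
y_k(t_K)\ge Y_k,\qquad k\le K .
\]
For $k>K$ formula \eqref{eq:yk} applies at $t_K$. It shows that $(y_k(t_K))_{k>K}$ is a martingale difference sequence bounded by $1$.

Put $X(t)=\delta(\one_{[0,t]}u)$. For each fixed $t$, and hence also at $t=t_K$, we have $X(t)=\sum_ka_k(r_k(t)+y_k(t))$ in $L^2(\Om)$. By \eqref{eq:drift},
\[
X(t_K)\ge\frac{\varepsilon_0}8\sum_{k\le K}a_k+\sum_{k\le K}a_k\big(Y_k-\E(Y_k|\mathscr A_{k-1})\big)+\sum_{k>K}a_ky_k(t_K)-CW^* .
\]
The last three terms are bounded in $L^2(\Om)$ uniformly in $K$, because $\sum a_k^2<\infty$. The first tends to infinity. Thus $X(t_K)\to\infty$ in probability, which proves (3).
\end{proof}

\section{It\^o's formula for non-adapted processes}\label{sec:ito}

\begin{definition}\label{def:proc}
Let $2\le p<\infty$. A bounded and strongly measurable function $\zeta:[0,T]\to L^p(\Om;E)$ is a \emph{Skorohod process of order $p$} if there are
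\[
v\in L^1(0,T;L^p(\Om;E)),\qquad u,w\in L^2(0,T;L^p(\Om;\g(U,E)))
\]
such that \eqref{eq:zeta} holds for all $t\in[0,T]$, and $D^-\lb\zeta,x^*\rb=w^*x^*$ for all $x^*\in E^*$. Here $D^-\lb\zeta,x^*\rb$ is the distribution which \eqref{eq:distr} assigns to $(\lb\zeta_0,x^*\rb,\lb v,x^*\rb,u^*x^*)$. We then write $D^-\zeta=w$.
\end{definition}

The three terms in \eqref{eq:Dminus} need not be processes separately, and $u$ need not take values in $\g(H,E)$.

\subsection{Auxiliary results}
The condition on $D^-\zeta$ enters only through the following identity.

\begin{lemma}\label{lem:splice}
Let $\zeta$ be as in Definition \ref{def:proc}. For $h,k\in H$ put $\ell_s=\one_{[0,s]}h+\one_{(s,T]}k$. Then for all $t\in[0,T]$,
\[
\widehat{\zeta_t}(\ell_t)=\widehat{\zeta_0}(k)+\int_0^t\Big(\widehat{v(s)}(\ell_s)+\widehat{u(s)}(\ell_s)h(s)+\widehat{w(s)}(\ell_s)\big(h(s)-k(s)\big)\Big)ds .
\]
\end{lemma}

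\begin{proof}
Applying functionals, we may assume $E=\R$. We prove the identity for all data $(\zeta_0,v,u)$ in \eqref{eq:distr}, with $\zeta_t$ and $w=D^-\zeta$ regarded as distributions. Both sides are linear and continuous in the data, because $\sup_s\|\Ex(\ell_s)\|_{\D^{2,2}}<\infty$. It therefore suffices to take
\[
(\zeta_0,v,u)=(c\,\Ex(g),\,\beta\,\Ex(g),\,f\,\Ex(g)),\qquad c\in\R,\quad\beta\in L^1(0,T),\quad f,g\in H .
\]
Since $D_s\Ex(g)=g(s)\Ex(g)$, formula \eqref{eq:Dminus} gives $w(s)=g(s)\zeta_s$. Moreover,
\[
\widehat{\zeta_t}(\ell_t)=\Big(c+\int_0^t\big(\beta(s)+\lb f(s),h(s)\rb_U\big)ds\Big)e^{\lb g,\ell_t\rb}.
\]
Both factors are absolutely continuous in $t$, and $\frac d{dt}\lb g,\ell_t\rb=\lb g(t),h(t)-k(t)\rb_U$. The identity is now the product rule.
\end{proof}

In the rest of this subsection we fix $I=(a,b]\subset[0,T]$ and write
\[
Q_s^+=Q_{(s,b]},\qquad Q_s^-=Q_{(a,s]},\qquad \G_s=\F_{(s,b]^c},\qquad s\in[a,b].
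\]

\begin{lemma}\label{lem:three}
Let $\zeta$ be as in Definition \ref{def:proc}. For $t\in[a,b]$,
\begin{align}
Q_t^+\zeta_t&=Q_I\zeta_a+\int_a^tQ_s^+v(s)\,ds+\int_a^tQ_s^+\big(u(s)+w(s)\big)\,dW(s),\label{eq:fw}\\
Q_t^-\zeta_t&=Q_I\zeta_b-\int_t^bQ_s^-v(s)\,ds+\int_t^bQ_s^-w(s)\,\overleftarrow{dW}(s),\label{eq:bw}\\
Q_I\zeta_t&=Q_I\zeta_a+\int_a^tQ_Iv(s)\,ds.\label{eq:bv}
\end{align}
The first two identities are understood after applying an arbitrary $x^*\in E^*$. They contain a forward and a backward It\^o integral, respectively.
\end{lemma}

\begin{proof}
Let $h\in H$ and $h_0=\one_{I^c}h$. Apply Lemma \ref{lem:splice} to the pairs $(h,h_0)$, $(h_0,h)$ and $(h_0,h_0)$. For $s\in[a,b]$ the function $\ell_s$ equals $\one_{(s,b]^c}h$, $\one_{(a,s]^c}h$ and $h_0$, respectively. On $I$ the last two terms of the integrand in that lemma add up to
\[
\big(\widehat{u(s)}+\widehat{w(s)}\big)(\ell_s)h(s),\qquad-\widehat{w(s)}(\ell_s)h(s),\qquad 0,
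\]
respectively. Recall that $\widehat{Q_JX}(h)=\widehat X(\one_{J^c}h)$ and $\widehat{\delta(\Phi)}(h)=\lb\widehat\Phi(h),h\rb_H$. Taking increments over $[a,t]$, $[t,b]$ and $[a,t]$, we find that the two sides of each identity have the same transform.
\end{proof}

Next we prove the adapted It\^o formula for integrals which exist only in this weak sense. Let $\mathcal A(E)$ be the subspace of $(\G_s)$-adapted processes in $L^2(I\times\Om;\g(U,E))$. It is the range of the contractive projection $\Phi\mapsto(Q_s^+\Phi(s))_{s\in I}$, so $\mathcal A(\R)\otimes E$ is dense in it. The martingale representation theorem gives a contraction $\mathcal R:L^2(\Om)\to\mathcal A(\R)$ with $X=Q_IX+\int_I\mathcal RX\,dW$. Let
\[
\mathscr P=\{(X,\Phi)\in L^2(\Om;E)\times\mathcal A(E):\ \mathcal R\lb X,x^*\rb=\Phi^*x^*\text{ for all }x^*\in E^*\},
\]
and let $\mathscr P_0$ consist of the pairs in $\mathscr P$ with $X\in L^2(\Om)\otimes E$. In a general Banach space there is no estimate between $X$ and $\Phi$ in either direction. Nevertheless the following holds.

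\begin{lemma}\label{lem:dense}
$\mathscr P_0$ is dense in $\mathscr P$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1)$ and a finite $d\le\dim U$. Let $\pi_d$ be the orthogonal projection onto the span of $e_1,\dots,e_d$. Divide $I$ into $2^n$ equal intervals $I_i=(t_i,t_{i+1}]$, and let $\Pi_n$ be the orthogonal projection in $H$ onto the span of the $\one_{I_i}e_k$ with $k\le d$. Put
\[
A_n=\one_{I^c}+\kappa\Pi_n,\qquad A=\one_{I^c}+\kappa\one_I\pi_d .
\]
Then $A_n\to A$ strongly. Let $g_i=(|I_i|^{-1/2}W(\one_{I_i}e_k))_{k\le d}$, and let $H_\alpha$, $\alpha\in\mathbb N_0^d$, be the orthonormal Hermite polynomials on $\R^d$. For $\alpha\ne0$ the process $\phi_{i,\alpha}=\mathcal RH_\alpha(g_i)$ is supported in $I_i$, is independent of $\G_{t_i}$ and has norm one. Consequently, for $\G_{t_i}$-measurable $b_i\in L^2(\Om;E)$,
\begin{equation}\label{eq:orth}
\Big\|\sum_i\phi_{i,\alpha}\otimes b_i\Big\|^2_{\mathcal A(E)}=\sum_i\|b_i\|^2_{L^2(\Om;E)} .
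\end{equation}

\smallskip
\emph{Step 1: Smoothing.} For $X\in L^2(\Om;E)$ put
\[
b_{i,\alpha}(X)=\Gamma(A_n)\E\big(XH_\alpha(g_i)\,\big|\,\G_{t_i}\big),\qquad 
\mathcal R_nX=\sum_{\alpha\ne0}\kappa^{|\alpha|}\sum_i\phi_{i,\alpha}\otimes b_{i,\alpha}(X).
\]
The coefficient $b_{i,\alpha}(X)$ is $\G_{t_i}$-measurable, since $A_n$ commutes with $\one_{(t_i,b]}$. By the conditional Cauchy--Schwarz inequality its norm is at most $\|X\|_2$. So $\mathcal R_n:L^2(\Om;E)\to\mathcal A(E)$ is bounded.

For $X=\Ex(h)$ the generating function of the Hermite polynomials gives
\begin{align*}
\sum_{\alpha\ne0}\kappa^{|\alpha|}H_\alpha(g_i)b_{i,\alpha}(X)
&=\Ex(\one_{(t_i,b]^c}A_nh)\big(\Ex(\one_{I_i}A_nh)-1\big)\\
&=\E(\Gamma(A_n)X|\G_{t_{i+1}})-\E(\Gamma(A_n)X|\G_{t_i}).
\end{align*}
Summing over $i$, we see that $\mathcal R_n=\mathcal R\Gamma(A_n)$ on scalar random variables. By the density of $L^2(\Om)\otimes E$,
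\begin{equation}\label{eq:inclosure}
(\Gamma(A_n)X,\mathcal R_nX)\in\overline{\mathscr P_0}\qquad\text{for all }X\in L^2(\Om;E).
\end{equation}

\smallskip
\emph{Step 2: A bound which is uniform in $n$.} For $\Phi\in\mathcal A(E)$ put
\[
S_n\Phi=\sum_{\alpha\ne0}\kappa^{|\alpha|}\sum_i\phi_{i,\alpha}\otimes\Gamma(A_n)\E\Big(\int_{I_i}\Phi(s)\phi_{i,\alpha}(s)\,ds\,\Big|\,\G_{t_i}\Big).
\]
If $(X,\Phi)\in\mathscr P$, the scalar It\^o isometry shows that $\mathcal R_nX=S_n\Phi$. We have $\E(\int_{I_i}\|\phi_{i,\alpha}\|_U^2\,ds\,|\,\G_{t_i})=1$, and hence
\[
\Big\|\E\Big(\int_{I_i}\Phi\phi_{i,\alpha}\,ds\,\Big|\,\G_{t_i}\Big)\Big\|^2_{L^2(\Om;E)}\le\E\int_{I_i}\|\Phi(s)\|^2_{\g(U,E)}\,ds .
\]
Together with \eqref{eq:orth} this gives $\|S_n\|\le\sum_\alpha\kappa^{|\alpha|}=(1-\kappa)^{-d}$.

\smallskip
\emph{Step 3: Passage to the limit.} Define a contraction $S$ on $\mathcal A(E)$ by $(S\Phi)(s)=\kappa\,\Gamma(A)(\Phi(s)\pi_d)$. For $\Phi\in\mathcal A(\R)$,
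\[
S_n\Phi=\mathcal R\Gamma(A_n)\delta(\Phi)\to\mathcal R\Gamma(A)\delta(\Phi)=S\Phi .
\]
Here we used $\Gamma(A)\delta(\Phi)=\delta(A\Gamma(A)\Phi)$, which is immediate from the transforms. By Step 2 and the density of $\mathcal A(\R)\otimes E$, it follows that $S_n\to S$ strongly on $\mathcal A(E)$.

Now let $(X,\Phi)\in\mathscr P$. Letting $n\to\infty$ in \eqref{eq:inclosure} gives $(\Gamma(A)X,S\Phi)\in\overline{\mathscr P_0}$. This pair converges to $(X,\Phi)$ as $\kappa\uparrow1$ and $d\uparrow\dim U$.
\end{proof}

\begin{proposition}\label{prop:adapted}
Let $(X,\Phi)\in\mathscr P$ and let $\beta\in L^1(I;L^2(\Om;E))$ be adapted. Then $M_t=\E(X|\G_t)+\int_a^t\beta(s)\,ds$ has a continuous version. For every twice continuously Fr\'echet differentiable $F:E\to\R$, almost surely,
\[
F(M_b)-F(M_a)=\int_I\Big(F'(M)\beta+\frac12\Tr F''(M)(\Phi,\Phi)\Big)ds+\int_IF'(M)\Phi\,dW .
\]
\end{proposition}

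\begin{proof}
By Lemma \ref{lem:dense}, choose $(X_n,\Phi_n)\in\mathscr P_0$ converging to $(X,\Phi)$. Choose adapted $\beta_n\to\beta$, each with values in a finite-dimensional subspace of $E$. The corresponding processes $M^n$ are finite-dimensional continuous semimartingales, so the formula holds for them.

By Doob's inequality, $(M^n)$ converges in $L^2(\Om;C([a,b];E))$ to a version of $M$. Along a subsequence, almost surely, $M^n\to M$ uniformly, $\beta_n\to\beta$ in $L^1(I;E)$, and $\Phi_n\to\Phi$ in $L^2(I;\g(U,E))$. For such $\omega$ the union of the ranges of the $M^n$ is relatively compact. Hence $F'(M^n)\to F'(M)$ and $F''(M^n)\to F''(M)$ uniformly on $[a,b]$. The Lebesgue integrals therefore converge almost surely, and the It\^o integrals converge in probability.
\end{proof}

\subsection{Statement and proof of It\^o's formula}

\begin{theorem}[It\^o's formula]\label{thm:ito}
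Let $E$ and $E_1$ be arbitrary Banach spaces, let $2\le p<\infty$, and let $\zeta$ be an $E$-valued Skorohod process of order $p$. Let $F:E\to E_1$ be twice continuously Fr\'echet differentiable, with
\[
\|F''(x)\|\le C(1+\|x\|)^{p-2},\qquad x\in E .
\]
Then for every $t\in[0,T]$ the process $\one_{[0,t]}F'(\zeta)u$ is Skorohod integrable, and almost surely
\begin{equation}\label{eq:ito}
\begin{aligned}
F(\zeta_t)=F(\zeta_0)&+\int_0^tF'(\zeta_s)v(s)\,ds+\delta\big(\one_{[0,t]}F'(\zeta)u\big)\\
&+\frac12\int_0^t\Tr F''(\zeta_s)\big(u(s),u(s)\big)\,ds+\int_0^t\Tr F''(\zeta_s)\big(u(s),D^-\zeta(s)\big)\,ds .
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
By H\"older's inequality, $F'(\zeta)u\in L^2(0,T;L^1(\Om;\g(U,E_1)))$, and the terms of \eqref{eq:ito} other than the Skorohod integral belong to $L^1(\Om;E_1)$. So we only have to verify \eqref{eq:delta}. Applying functionals, we may assume $E_1=\R$. Write $w=D^-\zeta$ and fix $G\in\Sm$.

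\smallskip
\emph{Step 1: The tested integrand.} For $x,y\in L^p(\Om;E)$ and $R\in L^p(\Om;\g(U,E))$ put
\[
\Psi_s(x,y,R)=\E\Big(GF'(x)y+F'(x)R\,D_sG+\frac12G\Tr F''(x)(R,R)\Big).
\]
There is a function $m\in L^2(0,T)$ with $\|D_sG\|_U\le m(s)$. Therefore
\begin{equation}\label{eq:dom}
|\Psi_s(x,y,R)|\le C(1+\|x\|_p)^{p-1}\big(\|y\|_p+m(s)\|R\|_p+\|R\|_p^2\big).
\end{equation}
For almost every $s$ the map $\Psi_s$ is continuous. Indeed, if its arguments converge in $L^p$, then the random variable under the expectation converges in probability. It is also uniformly integrable, being dominated by a multiple of $1+\|x\|^p+\|y\|^p+\|R\|^p$.

\smallskip
\emph{Step 2: One interval.} Let $I=(a,b]$. By \eqref{eq:fw}, Proposition \ref{prop:adapted} applies to $M_s=Q_s^+\zeta_s$, with
\[
\beta(s)=Q_s^+v(s),\qquad \Phi(s)=Q_s^+(u(s)+w(s)),\qquad X=\zeta_b-\int_I\beta(s)\,ds .
\]
Doob's inequality gives $\sup_s\|M_s\|\in L^p(\Om)$, and Minkowski's inequality gives $\Phi\in L^p(\Om;L^2(I;\g(U,E)))$. Thus $F'(M)\Phi\in L^1(\Om;L^2(I;U))$, so its It\^o integral satisfies \eqref{eq:delta}. We obtain
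\[
\E\,G\big(F(\zeta_b)-F(Q_I\zeta_a)\big)=\int_I\Psi_s\big(Q_s^+\zeta_s,\,Q_s^+v(s),\,Q_s^+(u(s)+w(s))\big)\,ds .
\]
After reversing time on $I$, the same argument applies to \eqref{eq:bw} and gives
\[
\E\,G\big(F(\zeta_a)-F(Q_I\zeta_b)\big)=\int_I\Psi_s\big(Q_s^-\zeta_s,\,-Q_s^-v(s),\,Q_s^-w(s)\big)\,ds .
\]
Finally, \eqref{eq:bv} and the ordinary chain rule give
\[
\E\,G\big(F(Q_I\zeta_b)-F(Q_I\zeta_a)\big)=\int_I\Psi_s\big(Q_I\zeta_s,\,Q_Iv(s),\,0\big)\,ds .
\]
Subtracting the second and third identities from the first leaves $\E\,G(F(\zeta_b)-F(\zeta_a))$ on the left-hand side.

\smallskip
\emph{Step 3: Summation.} Divide $(0,t]$ into $n$ equal intervals and add the resulting identities. For fixed $s$, the operators $Q_s^+$, $Q_s^-$ and $Q_I$ of the interval $I$ containing $s$ are contractions, and they tend strongly to the identity as $n\to\infty$. By the continuity of $\Psi_s$, the bound \eqref{eq:dom} and dominated convergence,
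\[
\E\,G\big(F(\zeta_t)-F(\zeta_0)\big)=\int_0^t\Big(\Psi_s(\zeta_s,v,u+w)-\Psi_s(\zeta_s,-v,w)-\Psi_s(\zeta_s,v,0)\Big)ds,
\]
where $u$, $v$ and $w$ are evaluated at $s$. Since $F''$ is symmetric, the integrand equals
\[
\E\Big(GF'(\zeta_s)v+F'(\zeta_s)u\,D_sG+\frac12G\Tr F''(\zeta_s)(u,u)+G\Tr F''(\zeta_s)(u,w)\Big).
\]
As $G\in\Sm$ was arbitrary, this proves both the Skorohod integrability and \eqref{eq:ito}.
\end{proof}

\subsection{Consequences}
We first return to differentiable coefficients. In condition \eqref{eq:kernels} below, membership of an operator on $H$ in a space of functions of $s$ means that it is given by a kernel in that space.

\begin{corollary}\label{cor:umd}
Let $E$ be a \umd{} space and put $\Y=L^2(0,T;L^2(\Om;\g(U,E)))$. Let $\zeta_0\in\D^{1,2}(E)$, $v\in L^1(0,T;\D^{1,2}(E))$ and $u\in\D^{2,2}(\g(H,E))$. Assume that
\begin{equation}\label{eq:kernels}
u,\,D\zeta_0\in\Y,\qquad Dv\in L^1(0,T;\Y),\qquad (s\mapsto D_su)\in L^2\big(0,T;\g(U,\D^{1,2}(\g(H,E)))\big).
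\end{equation}
Then the process \eqref{eq:zeta} has a continuous version, and \eqref{eq:ito} holds for every $F$ of class $C^2$ with bounded $F''$. If $E$ has cotype $2$, then \eqref{eq:kernels} is automatically satisfied.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:D2}, $\zeta$ has a version in $L^2(\Om;C([0,T];E))$. Put $X=\D^{1,2}(\g(H,E))$. The operators $\delta(\one_{[0,s]}\,\cdot):X\to L^2(\Om;E)$ are uniformly bounded and strongly continuous in $s$. By \eqref{eq:kernels} and the ideal property, each term of \eqref{eq:Dminus} therefore belongs to $\Y$. So $\zeta$ is a Skorohod process of order $2$, and Theorem \ref{thm:ito} applies.

If $E$ has cotype $2$, then so does $X$, being a closed subspace of $L^2(\Om;\g(H,E))\oplus L^2(\Om;\g(H,\g(H,E)))$. Moreover $Du\in\D^{1,2}(\g(H,\g(H,E)))\eqsim\g(H,X)$. Hence \eqref{eq:kernels} follows from the second embedding in \eqref{eq:embed}, applied to $E$ and to $X$.
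\end{proof}

If $E$ has type $2$, the hypotheses of \cite[Theorem 5.7]{PV} imply those of the corollary, by the first embedding in \eqref{eq:embed}. That theorem is therefore recovered, with continuity of the paths as a conclusion. For $E=L^q$ with $1<q\le2$ the formula holds under the same hypotheses as in a Hilbert space.

\begin{remark}\
\begin{enumerate}
\item Theorem \ref{thm:ito} applies to the duality pairing on $E\times E^*$ and gives a product rule. A type $2$ assumption on $E\times E^*$ would force $E$ to be isomorphic to a Hilbert space.
\item The coefficients need not be differentiable in any direction. Let $E=\R$, and let $\varphi,\chi\in L^2(\Om;H)$ be adapted to the forward and the backward filtration, respectively. Put
\[
\zeta_t=\int_0^t\varphi\,dW+\int_t^T\chi\,\overleftarrow{dW},
\]
so that $\zeta_0=\delta(\chi)$ and $u=\varphi-\chi$. In the sense of distributions, $D_s\zeta_0=\chi(s)+\delta(D_s\chi)$. Also $D_s\varphi(r)=0$ for $r<s$ and $D_s\chi(r)=0$ for $r>s$. Hence $D^-\zeta=\chi$, and \eqref{eq:ito} becomes a two-sided formula of the type found in \cite{PP}, with correction term $\frac12F''(\zeta)(\|\varphi\|_U^2-\|\chi\|_U^2)$.
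\item The growth condition on $F''$ makes the terms of \eqref{eq:ito} integrable, as the definition of $\delta$ by duality requires. We do not prove a localized version for arbitrary $F$ of class $C^2$, such as \cite[Theorem 3.2.2]{Nua} provides for smooth real-valued processes.
\end{enumerate}
\end{remark}

\end{document}
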